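\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\tr}{{\rm tr}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\mJ}{{\mathcal J}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Mat}{{\rm Mat}(N,\mathbb C)}
\newcommand{\MatNM}{{\rm Mat}(NM,\mathbb C)}
\newcommand{\pf}{\noindent\underline{\em Proof:}\quad}
\newtheorem{predl}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\LARGE Generalized interacting tops\\[3mm] from a single operator identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the results of Grekov, Sechin and Zotov on the
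${\rm gl}_{NM}$ model of interacting tops: the Lax representation, its
Hamiltonian form and the classical dynamical $r$-matrix structure. When all
differences $q_i-q_j$, including those with $i=j$, are shifted by an auxiliary
parameter, the associative Yang-Baxter equation becomes one identity for linear
operators on $NM\times NM$ matrices. The $r$-matrix structure and the Lax
equation come from two consecutive Laurent coefficients of this identity.
No separate treatment of blocks or tensor components is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the classical ${\rm gl}_{NM}$ model constructed by
Grekov, Sechin and Zotov \cite{GSZ}. Its Hamiltonian is
\begin{equation}\label{H}
 \mH=\sum_{i=1}^M\frac{p_i^2}{2}
 +\frac12\sum_{i=1}^M\tr_{12}\Big(J_{12}\,\mS^{ii}_1\mS^{ii}_2\Big)
 +\sum_{i<j}\tr_{12}\Big(F^0_{21}(q_{ij})P_{12}\,\mS_1^{ij}\mS_2^{ji}\Big)\,.
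\end{equation}
Here $q_{ij}=q_i-q_j$, $P_{12}$ is the permutation operator, and
$\mS^{ij}\in\Mat$ are the blocks of the spin matrix
$\mS=\sum_{i,j}E_{ij}\otimes\mS^{ij}\in\MatNM$. The nonzero Poisson brackets are
\begin{equation}\label{PB}
 \{p_i,q_j\}=\delta_{ij}\,,\qquad
 \{\mS^{ij}_{ab},\mS^{kl}_{cd}\}
 =\mS^{kj}_{cb}\,\delta^{il}\delta_{ad}-\mS^{il}_{ad}\,\delta^{kj}\delta_{bc}\,,
\end{equation}
and the model is considered on the constraints
\begin{equation}\label{con}
 \tr\,\mS^{ii}=\nu\,,\qquad i=1,\dots,M\,.
\end{equation}
The tensors $J_{12}$ and $F^0_{12}(q)$, defined in Section \ref{S21}, are built
from a solution of the associative Yang-Baxter equation \cite{FK,Pol}:
\begin{equation}\label{AYBE}
 R^z_{12}(x)R^w_{23}(y)=R^w_{13}(x+y)R^{z-w}_{12}(x)+R^{w-z}_{23}(y)R^z_{13}(x+y)\,.
\end{equation}

\paragraph{Particular cases.} For $M=1$ the model is an Euler-Arnold top of the
kind studied in \cite{LOZ14,LOZ16}. For $N=1$ it is the spin Calogero-Moser
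model \cite{GH,BAB}. If $\mS$ has rank one, it describes $M$ interacting
${\rm gl}_N$ tops. The elliptic systems of this family go back to
\cite{Polych,ZL}. Multi-pole and ${\rm BC}_n$ extensions are given in
\cite{TZ,DZ}.

\paragraph{Known proofs.} Three propositions are stated in \cite{GSZ}: the model
has a Lax pair with spectral parameter, the Lax flow is generated by (\ref{H}),
and the Lax matrix has a dynamical $r$-matrix structure. The Lax equation is
checked there separately in the diagonal and off-diagonal blocks. Each type of
product of blocks requires its own degeneration of (\ref{AYBE}), and the
commutator of two diagonal blocks is taken from \cite{LOZ16}. The $r$-matrix
structure is checked in three types of tensor components, and the remaining
types are left to the reader.

The relativistic model \cite{SZ20}, which has the present one as a limit, is
also treated block by block. The classical dynamical Yang-Baxter equation for
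the $r$-matrix is deduced in \cite{SZ19} from a quantum one, whose proof is
again by components.

\paragraph{Purpose of the paper} is to prove all three propositions (they are
Propositions \ref{P1}, \ref{P2} and \ref{P3} below) without a division into
cases. The cases arise because $R^z(q_{ij})$ has a pole at $i=j$. We therefore
work with $R^z(q_{ij}+x)$, for which all blocks are alike. These tensors define
a linear operator $\Phi_z(x)$ on $\MatNM$, and its Laurent coefficients in $x$
give the Lax pair, the Hamiltonian and the $r$-matrix. Equation (\ref{AYBE})
is used once, to obtain identity (\ref{key}) for this operator. The coefficient
of $y^1$ in (\ref{key}) yields the Lax equation, and the coefficient of $y^0$
yields the $r$-matrix structure.

The ingredients have the following sources. The passage from a tensor
$a\otimes b$ to the map $X\mapsto aXb$, which turns the associative Yang-Baxter
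equation into a Rota-Baxter identity, is due to Aguiar \cite{Ag}; see \cite{ORS}
for a version with parameters. The matrix $\Phi_z(\eta)\mS$ is the relativistic
Lax matrix proposed in \cite{GSZ} and studied in \cite{SZ20}. For $M=1$, its
expansion is known to give the non-relativistic Lax pair \cite{LOZ14,LOZ16}.
For $N=1$, such shifted solutions of the associative Yang-Baxter equation appear
in \cite{BH}. Deriving the Poisson brackets of a Lax matrix from an operator
form of the dynamical Yang-Baxter equation is the method of Li and Xu \cite{LX};
see also \cite{FP}. Our contribution is to combine these ideas so that one
identity gives all three propositions. No result of the cited papers is used
in the proofs.

\section{Lax equations}

\subsection{$R$-matrix properties}\label{S21}

Let $R^z_{12}(q)\in\Mat^{\otimes2}$ be a meromorphic solution of (\ref{AYBE})
with the following properties.

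\noindent\underline{Classical limit:}
\begin{equation}\label{cl}
 R^z_{12}(q)=\frac1z\,1_N\otimes1_N+r_{12}(q)+z\,m_{12}(q)+O(z^2)\,.
\end{equation}
\underline{Pole at $q=0$:}
\begin{equation}\label{pole}
 R^z_{12}(q)=\frac1q\,P_{12}+R^{z,(0)}_{12}+q\,R^{z,(1)}_{12}+O(q^2)\,.
\end{equation}
\underline{Skew-symmetry:}
\begin{equation}\label{skew}
 R^z_{12}(q)=-R^{-z}_{21}(-q)\,.
\end{equation}
The two expansions are compatible, in the sense that
\begin{equation}\label{reg}
 R^z_{12}(q)-\frac1z\,1_N\otimes1_N-\frac1q\,P_{12}
 \quad\hbox{is holomorphic at }z=q=0\,.
\end{equation}
Such compatibility is assumed in \cite{GSZ}. Appendix A shows that it is
automatic. Put
\begin{equation}
 F^z_{12}(q)=\p_qR^z_{12}(q)\,,\qquad J_{12}=R^{z,(1)}_{12}\big|_{z=0}\,P_{12}\,.
\end{equation}
Then $F^0_{12}(q)=\p_qr_{12}(q)=F^0_{21}(-q)$. The positions $q_i$ are always
taken away from the poles.

Two more properties are listed in \cite{GSZ}. Unitarity will not be used. The
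Fourier symmetry $R^z_{12}(q)P_{12}=R^q_{12}(z)$ only affects notation.
Comparing the coefficients of $q^0$ and $q^1$ in it gives
\begin{equation}\label{four}
 R^{z,(0)}_{12}P_{12}=r_{12}(z)\,,\qquad J_{12}=m_{12}(0)\,,
\end{equation}
and with these substitutions our formulae become those of \cite{GSZ}.

\subsection{The operator identity}

To $T_{12}\in\Mat^{\otimes2}$ we assign the linear map
\begin{equation}\label{hat}
 \widehat T(X)=\tr_2(T_{12}P_{12}X_2)\,,\qquad\hbox{so that}\quad
 \widehat{a\otimes b}\,(X)=aXb\,,\quad \widehat P(X)=\tr(X)\,1_N\,.
\end{equation}
On $\MatNM$ we use the pairing $\la X,Y\ra=\tr(XY)$ and the notation
\begin{equation}
 D_i=E_{ii}\otimes1_N\,,\quad \bp=\sum_ip_iD_i\,,\quad \bq=\sum_iq_iD_i\,,\quad
 \Pi X=\sum_i\tr(X^{ii})\,D_i\,.
\end{equation}
The constraints (\ref{con}) mean that $\Pi\mS=\nu1_{NM}$. By cyclicity of the
trace,
\begin{equation}\label{cyc}
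 \Pi[X,Y]=-\sum_i\la X,[D_i,Y]\ra\,D_i\,.
\end{equation}
Define the linear operator $\Phi_z(x)$ on $\MatNM$ by
\begin{equation}\label{Phi}
 \big(\Phi_z(x)X\big)^{ij}=\widehat{R^z(q_{ij}+x)}\,(X^{ij})
 \qquad\hbox{for all }i,j\,.
\end{equation}
By (\ref{pole}) and (\ref{hat}) its expansion at $x=0$ has the form
\begin{equation}\label{exp}
 \Phi_z(x)=\frac{\Pi}{x}+\rho_z+x\,\mu_z+x^2\sigma_z+O(x^3)\,.
\end{equation}
The operators $\rho_z,\mu_z,\sigma_z$ defined in this way have three elementary
properties.
\begin{itemize}
\item[(a)] The operators $\rho_z-z^{-1}{\rm id}$, $\mu_z$ and $\sigma_z$ are
regular at $z=0$. This follows from (\ref{cl}) and (\ref{reg}).

\item[(b)] With respect to the pairing, $\rho_z^*=-\rho_{-z}$ and
$\mu_z^*=\mu_{-z}$. Indeed, the adjoint of $X\mapsto aXb$ is $Y\mapsto bYa$, so
(\ref{skew}) gives $\Phi_z(x)^*=-\Phi_{-z}(-x)$.

\item[(c)] They act on each block separately, so they commute with
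$[D_i,\,\cdot\,]$. Moreover, (\ref{Phi}) gives
$\p_{q_i}\Phi_z(x)X=[D_i,\p_x\Phi_z(x)X]$, whence
\[
 \p_{q_i}\rho_zX=[D_i,\mu_zX]\,,\qquad \p_{q_i}\mu_zX=2[D_i,\sigma_zX]\,.
\]
\end{itemize}

\begin{lemma}\label{L}
For all $X,Y\in\MatNM$
\begin{equation}\label{key}
 [\rho_zX,\Phi_w(y)Y]=\Phi_w(y)[\rho_{z-w}X,Y]+\p_y\Phi_w(y)[\Pi X,Y]
 +\Phi_z(y)[X,\Phi_{w-z}(y)Y]\,.
\end{equation}
\end{lemma}
\pf For $A,B\in\Mat$ consider the linear map
$a\otimes b\otimes c\mapsto aAbBc$. It sends
\[
 T_{12}U_{23}\mapsto\widehat T(A)\,\widehat U(B)\,,\qquad
 T_{13}U_{12}\mapsto\widehat T\big(\widehat U(A)\,B\big)\,,\qquad
 U_{23}T_{13}\mapsto\widehat T\big(A\,\widehat U(B)\big)\,,
\]
as one sees by taking $T$ and $U$ decomposable. Apply this map, with $A=X^{ik}$
and $B=Y^{kj}$, to (\ref{AYBE}) with the arguments $q_{ik}+x$ and $q_{kj}+y$.
The sum $q_{ij}+x+y$ of these arguments does not depend on $k$. Hence summation
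over $k$ gives the $ij$-th block of
\begin{equation}\label{RB}
 \Phi_z(x)X\cdot\Phi_w(y)Y=\Phi_w(x+y)\big(\Phi_{z-w}(x)X\cdot Y\big)
 +\Phi_z(x+y)\big(X\cdot\Phi_{w-z}(y)Y\big)\,.
\end{equation}
Subtract the same identity with $(X,z,x)$ and $(Y,w,y)$ interchanged:
\[
 [\Phi_z(x)X,\Phi_w(y)Y]=\Phi_w(x+y)[\Phi_{z-w}(x)X,Y]
 +\Phi_z(x+y)[X,\Phi_{w-z}(y)Y]\,.
\]
The coefficient of $x^0$ in this equality is (\ref{key}). $\blacksquare$

\subsection{Lax pair and equations of motion}

The Lax pair of \cite{GSZ} has the blocks
\begin{align}
 \mL^{ij}(z)&=\delta_{ij}\Big(p_i1_N+\tr_2\big(R^{z,(0)}_{12}P_{12}\mS^{ii}_2\big)\Big)
 +(1-\delta_{ij})\,\tr_2\big(R^z_{12}(q_{ij})P_{12}\mS_2^{ij}\big)\,,\label{Lb}\\
 \mM^{ij}(z)&=\delta_{ij}\,\tr_2\big(R^{z,(1)}_{12}P_{12}\mS^{ii}_2\big)
 +(1-\delta_{ij})\,\tr_2\big(F^z_{12}(q_{ij})P_{12}\mS_2^{ij}\big)\,.\label{Mb}
\end{align}
In the notation (\ref{exp}),
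\begin{equation}\label{dict}
 \mL(z)=\bp+\rho_z\mS\,,\qquad \mM(z)=\mu_z\mS\,,\qquad
 \mH=\frac12\sum_ip_i^2+\frac12\la\mS,\mu_0\mS\ra\,.
\end{equation}
To see the last formula, write
$\la\mS,\mu_0\mS\ra=\sum_{i,j}\tr(\mS^{ij}\mM^{ji}(0))$. Since
$F^0_{12}(-q)=F^0_{21}(q)$, the terms $(i,j)$ and $(j,i)$ with $i<j$ are both
equal to the pair potential in (\ref{H}).

\begin{predl}\label{P1}
Let $R$ satisfy (\ref{AYBE}) and (\ref{cl})--(\ref{skew}), and let
$\dot q_i=p_i$. On the constraints (\ref{con}), the Lax equation
\begin{equation}\label{Lax}
 \dot\mL(z)=[\mL(z),\mM(z)]
\end{equation}
holds identically in $z$ if and only if
\begin{equation}\label{eom}
 \dot\mS=[\mS,\mu_0\mS]\,,\qquad \dot\bp=\Pi[\mS,\sigma_0\mS]\,.
\end{equation}
Explicitly, these equations are
\begin{equation}\label{eomb}
 \dot\mS^{ij}=\sum_{k=1}^M\big(\mS^{ik}\mJ^{kj}-\mJ^{ik}\mS^{kj}\big)\,,\qquad
 \dot p_i=-\sum_{k:\,k\neq i}
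 \tr_{12}\Big(\p_{q_i}F^0_{21}(q_{ik})P_{12}\,\mS_1^{ik}\mS_2^{ki}\Big)\,,
\end{equation}
where $\mJ^{ii}=\tr_2(J_{12}\mS_2^{ii})$ and
$\mJ^{ij}=\tr_2(F^0_{12}(q_{ij})P_{12}\mS_2^{ij})$ for $i\neq j$.
\end{predl}
\pf Put $X=Y=\mS$ in (\ref{key}) and take the coefficient of $y^1$:
\begin{align*}
 [\rho_z\mS,\mu_w\mS]={}&\mu_w[\rho_{z-w}\mS,\mS]+2\sigma_w[\Pi\mS,\mS]\\
 &+\sigma_z[\mS,\Pi\mS]+\mu_z[\mS,\rho_{w-z}\mS]
 +\rho_z[\mS,\mu_{w-z}\mS]+\Pi[\mS,\sigma_{w-z}\mS]\,.
\end{align*}
Let $w\to z$. By (a), $[\rho_u\mS,\mS]$ is regular at $u=0$, because its residue
is $[\mS,\mS]=0$. So the first and fourth terms on the right cancel in the
limit, and
\begin{equation}\label{LM}
 [\rho_z\mS,\mu_z\mS]=\rho_z[\mS,\mu_0\mS]+\Pi[\mS,\sigma_0\mS]
 +\sigma_z[\Pi\mS,\mS]\,.
\end{equation}
By (c) and $\dot\bq=\bp$ we have
$\dot\mL(z)=\dot\bp+\rho_z\dot\mS+[\bp,\mu_z\mS]$. Therefore
\begin{equation}\label{off}
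 \dot\mL(z)-[\mL(z),\mM(z)]=\rho_z\big(\dot\mS-[\mS,\mu_0\mS]\big)
 +\big(\dot\bp-\Pi[\mS,\sigma_0\mS]\big)-\sigma_z[\Pi\mS,\mS]\,.
\end{equation}
On the constraints $\Pi\mS$ is a scalar matrix, so the last term vanishes. Thus
(\ref{eom}) implies (\ref{Lax}). Conversely, assume (\ref{Lax}). By (a), the
residue of (\ref{off}) at $z=0$ gives the first equation in (\ref{eom}), and
then (\ref{off}) gives the second.

Finally, $\mJ^{ij}$ are the blocks of $\mu_0\mS$, while (\ref{cyc}), (c) and
(\ref{dict}) give
\begin{equation}\label{force}
 \Pi[\mS,\sigma_0\mS]=-\sum_i\la\mS,[D_i,\sigma_0\mS]\ra\,D_i
 =-\sum_i\frac{\p\mH}{\p q_i}\,D_i\,.
\end{equation}
Substituting (\ref{H}) we obtain (\ref{eomb}). $\blacksquare$

\subsection{Hamiltonian description}

For a function $h$ on the phase space, let $\nabla h$ be its gradient in $\mS$
with respect to $\la\,,\ra$. The brackets (\ref{PB}) say that
\begin{equation}\label{flow}
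 \{h,q_i\}=\frac{\p h}{\p p_i}\,,\qquad \{h,p_i\}=-\frac{\p h}{\p q_i}\,,\qquad
 \{h,\mS\}=[\mS,\nabla h]\,.
\end{equation}

\begin{predl}\label{P2}
The Hamiltonian (\ref{H}) generates the equations $\dot q_i=p_i$ and
(\ref{eom}), so that $\dot\mL(z)=\{\mH,\mL(z)\}$. Its flow preserves the
constraints (\ref{con}).
\end{predl}
\pf By (b) the operator $\mu_0$ is self-adjoint, so $\nabla\mH=\mu_0\mS$. Now
(\ref{flow}) and (\ref{force}) give the equations of motion. By (b) and (c) the
operator $X\mapsto[D_i,\mu_0X]$ is skew-adjoint. Hence
$\Pi\dot\mS=\Pi[\mS,\mu_0\mS]=0$ by (\ref{cyc}). $\blacksquare$

\medskip
The relation between $\mH$ and $\tr\,\mL^2(z)$ is derived in Appendix B.

\subsection{Interacting tops}

If $\mS^{ij}_{ab}=\xi^i_a\eta^j_b$, then
$\tr(\mS^{ij}A\,\mS^{ji}B)=\tr(A\mS^{jj})\,\tr(B\mS^{ii})$ for all $A,B\in\Mat$.
By (\ref{hat}), the pair potential $\tr(\mS^{ij}\mM^{ji}(0))$ then equals
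\begin{equation}
 \tr_{12}\Big(F^0_{12}(q_{ji})\,\mS_1^{jj}\mS_2^{ii}\Big)
 =\tr_{12}\Big(F^0_{12}(q_{ij})\,\mS_1^{ii}\mS_2^{jj}\Big)\,.
\end{equation}
This is the potential of $M$ interacting tops found in \cite{GSZ}.

\section{Classical $r$-matrix}

Label the two factors of $\MatNM^{\otimes2}$ by ${\bf1}=(1',1)$ and
${\bf2}=(2',2)$. The primed labels refer to $M\times M$ matrices and the unprimed
ones to $N\times N$ matrices. In view of (\ref{four}), the $r$-matrix of
\cite{GSZ} is
\begin{equation}\label{r}
 \br_{\bf12}(z,w)=\sum_{i}\overset{1'}{E}_{ii}\otimes\overset{2'}{E}_{ii}\otimes
 R^{z-w,(0)}_{12}P_{12}
 +\sum_{i\neq j}\overset{1'}{E}_{ij}\otimes\overset{2'}{E}_{ji}\otimes
 R^{z-w}_{12}(q_{ij})P_{12}\,.
\end{equation}
Comparison with (\ref{Phi}) shows that it is the kernel of $\rho_{z-w}$. So the
kernel of $\rho_{w-z}^*=-\rho_{z-w}$ is $\br_{\bf21}(w,z)$:
\begin{equation}\label{ker}
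 \tr_{\bf2}\big(\br_{\bf12}(z,w)Y_{\bf2}\big)=\rho_{z-w}Y\,,\qquad
 \br_{\bf21}(w,z)=-\br_{\bf12}(z,w)\,.
\end{equation}

\begin{predl}\label{P3}
Let $R$ satisfy (\ref{AYBE}) and (\ref{cl})--(\ref{skew}). Then, with the
brackets (\ref{PB}) and without imposing the constraints,
\begin{equation}\label{exch}
 \{\mL_{\bf1}(z),\mL_{\bf2}(w)\}=[\mL_{\bf1}(z),\br_{\bf12}(z,w)]
 -[\mL_{\bf2}(w),\br_{\bf21}(w,z)]
 -\sum_{k=1}^M\tr(\mS^{kk})\,\p_{q_k}\br_{\bf12}(z,w)\,.
\end{equation}
\end{predl}
\pf It suffices to compare the two sides after multiplying by $Y_{\bf2}$, for an
arbitrary constant matrix $Y$, and taking $\tr_{\bf2}$. Put $u=z-w$. By
(\ref{ker}) and (c), the right-hand side becomes
\[
 [\mL(z),\rho_uY]-\rho_u[\mL(w),Y]-\mu_u[\Pi\mS,Y]\,.
\]
The momenta drop out because $[\bp,\rho_uY]=\rho_u[\bp,Y]$. This leaves
\begin{equation}\label{rhs}
 [\rho_z\mS,\rho_uY]-\rho_u[\rho_w\mS,Y]-\mu_u[\Pi\mS,Y]\,.
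\end{equation}
The left-hand side becomes $\{\mL(z),h\}$, where by (b)
\[
 h=\la\mL(w),Y\ra=\la\bp,Y\ra-\la\mS,\rho_{-w}Y\ra\,.
\]
From (\ref{flow}), (c) and (\ref{cyc}) we get
\[
 \{\bp,h\}=\Pi[\mS,\mu_{-w}Y]\,,\qquad \{\mS,h\}=[\mS,\rho_{-w}Y]\,,\qquad
 \{\bq,h\}=-\Pi Y\,.
\]
Since $\mL(z)=\bp+\rho_z\mS$, the Leibniz rule and (c) give
\begin{equation}\label{lhs}
 \{\mL(z),h\}=\Pi[\mS,\mu_{-w}Y]+\rho_z[\mS,\rho_{-w}Y]+\mu_z[\mS,\Pi Y]\,.
\end{equation}
The equality of (\ref{rhs}) and (\ref{lhs}) is exactly the coefficient of $y^0$
in (\ref{key}), taken with $X=\mS$ and with $u$ in place of $w$. $\blacksquare$

\medskip
On the constraints the last term of (\ref{exch}) is
$-\nu\sum_k\p_{q_k}\br_{\bf12}=0$. Hence the brackets
$\{\tr\,\mL^k(z),\tr\,\mL^l(w)\}$ vanish there.

\section{Example}

Every $R$-matrix admitted in \cite{GSZ} is admitted here, whether elliptic,
trigonometric or rational. We illustrate the notation with the Yang $R$-matrix
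$R^z_{12}(q)=z^{-1}1_N\otimes1_N+q^{-1}P_{12}$. Put $s_{ij}=\tr\,\mS^{ij}$ and
$C_n=\sum_{i\neq j}s_{ij}\,q_{ij}^{-n}E_{ij}\otimes1_N$. Then
\begin{equation}
 \rho_z\mS=\frac{\mS}{z}+C_1\,,\qquad \mu_z\mS=-C_2\,,\qquad \sigma_z\mS=C_3\,,
\end{equation}
and (\ref{dict}), (\ref{eom}) give the rational spin Calogero-Moser system
\begin{equation}
 \mH=\sum_i\frac{p_i^2}{2}-\sum_{i<j}\frac{s_{ij}s_{ji}}{q_{ij}^2}\,,\qquad
 \dot\mS=[C_2,\mS]\,,\qquad
 \dot p_i=-2\sum_{k:\,k\neq i}\frac{s_{ik}s_{ki}}{q_{ik}^3}\,.
\end{equation}

\section{Discussion}

The proof explains the constraints (\ref{con}): they say that the residue of
$\Phi_z(x)\mS$ at $x=0$ is central. Away from the constraints, the Hamiltonian
flow fails to satisfy the Lax equation by exactly the last term of (\ref{off}).

Lemma \ref{L} also contains the relativistic Lax equation of \cite{SZ20}. Put
$\mL^\eta=\Phi_z(\eta)\mS$ and $K^\eta=(\Phi_u(\eta)-\rho_u)|_{u=0}$. Take
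$X=Y=\mS$ and $y=\eta$ in (\ref{key}), and let $w\to z$ as in the proof of
Proposition \ref{P1}, but without expanding in $y$. Together with (c) this gives
\begin{equation}
 \dot\mL^\eta-[\mL^\eta,-\rho_z\mS]=\Phi_z(\eta)\big(\dot\mS-[\mS,K^\eta\mS]\big)
 +\p_\eta\Phi_z(\eta)[\dot\bq-\Pi\mS,\mS]\,.
\end{equation}
It would be interesting to find an analogue of (\ref{key}) for the ${\rm BC}_n$
models of \cite{DZ}.

\section{Appendix}

\subsection{A: Expansion at the origin}
\def\theequation{A.\arabic{equation}}
\setcounter{equation}{0}

We deduce (\ref{reg}) from (\ref{AYBE}), (\ref{cl}) and (\ref{pole}). By
(\ref{cl}), $\det R$ does not vanish identically. Fix generic $w,y$ and put
$z=u+w$ in (\ref{AYBE}):
\begin{equation}
 R^u_{12}(x)=R^w_{13}(x+y)^{-1}
 \Big(R^{u+w}_{12}(x)R^w_{23}(y)-R^{-u}_{23}(y)R^{u+w}_{13}(x+y)\Big)\,.
\end{equation}
Near $u=x=0$ the only singularities on the right are the simple pole of
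$R_{12}^{u+w}(x)$ at $x=0$ and the simple pole of $R_{23}^{-u}(y)$ at $u=0$.
Hence $ux\,R^u_{12}(x)-x\,1_N\otimes1_N-u\,P_{12}$ is holomorphic at the origin.
It vanishes on both axes by (\ref{cl}) and (\ref{pole}), so it is divisible by
$ux$. This is (\ref{reg}).

\subsection{B: The function $\tr\,\mL^2(z)$}
\def\theequation{B.\arabic{equation}}
\setcounter{equation}{0}

This appendix is not needed for the three propositions. In \cite{GSZ} the
Hamiltonian is extracted from $\tr\,\mL^2(z)$ under the additional assumption
that the partial traces of $R$ are scalar. By the Fourier symmetry, this gives
\begin{equation}
 \tr_1\big(R^z_{12}(x)P_{12}\big)
 =\Big(\frac Nx+\alpha(z)+x\,\beta(z)+O(x^2)\Big)1_N
\end{equation}
with scalar functions $\alpha,\beta$. So $\tr(\Phi_z(x)X)$ is the same scalar
series times $\tr X$. Take the trace of (\ref{RB}) with $X=Y=\mS$, then the
coefficient of $x^0$, and then that of $y^0$. Using (b) we obtain
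\[
 \la\rho_z\mS,\rho_w\mS\ra=N\la\mS,\mu_{w-z}\mS\ra
 +\big(\alpha(w)-\alpha(z)\big)\la\mS,\rho_{z-w}\mS\ra
 +\big(\beta(z)+\beta(w)\big)\la\mS,\Pi\mS\ra\,.
\]
Let $w\to z$, using (a), and add the terms containing $\bp$:
\begin{equation}
 \tr\,\mL^2(z)=2N\mH+2\alpha(z)\sum_ip_i\,\tr\,\mS^{ii}
 +2\beta(z)\sum_i(\tr\,\mS^{ii})^2-\alpha'(z)\,\tr\,\mS^2\,.
\end{equation}
On the constraints, the terms other than $2N\mH$ involve only the total momentum,
$\nu$ and the Casimir function $\tr\,\mS^2$.

\end{document}
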